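\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xp}{\mathcal{X}(\mathbb{R}_{>0})}
\newcommand{\Xt}{\mathcal{X}(\mathbb{R}^t)}
\newcommand{\Xz}{\mathcal{X}(\mathbb{Z}^t)}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The Nielsen--Thurston trichotomy for cluster modular groups]{The Nielsen--Thurston trichotomy\\ for cluster modular groups}
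\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quiver with a reddening sequence, we prove that an element of the cluster modular group has finite order, has a non-zero periodic integral tropical point, or acts on the tropical compactification of the $\X$-space with north-south dynamics. In the last case the poles are two simplices, which play the role of Thurston's pair of filling laminations. On the tropical boundary the same holds for every quiver with a Jacobi-finite non-degenerate potential.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

By Thurston's classification \cite{Th}, a mapping class of infinite order which preserves no multicurve is pseudo-Anosov. Thus the mere absence of an invariant multicurve determines the dynamics. There are two measured laminations which fill the surface, the class shrinks one and stretches the other, and all remaining orbits in the Thurston compactification travel from the first to the second.

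Fock and Goncharov \cite{FG09,FG16} attach analogous objects to every quiver $Q$. The \emph{cluster modular group} $\Gamma$ acts on a manifold $\Xp$, on a tropical space $\Xt$ with integral points $\Xz$, and on the \emph{tropical compactification} $\Xb=\Xp\sqcup P\Xt$. Ishibashi \cite{Ish19} began the Nielsen--Thurston theory of these actions. Using the cluster complex, he defined periodic, cluster-reducible and cluster-pseudo-Anosov classes, and located their fixed points for seeds of Teichm\"uller type. For the third type he obtained one fixed point, from Brouwer's theorem. He left the behavior of orbits open in general, and asked for a condition under which such a class has a pseudo-Anosov pair \cite[end of \S2.3]{Ish19}.

Ishibashi and Kano \cite{IK19} later proposed \emph{sign stability} as a cluster version of the pseudo-Anosov property. Its uniform version characterizes generic pseudo-Anosov classes of punctured surfaces \cite{IK20}, and follows from a suitable form of north-south dynamics \cite{Kan}. A weaker version holds for the Donaldson--Thomas transformations of representation-infinite acyclic quivers \cite{IK24}. Fixed points of finite subgroups are studied in \cite{Ish26}. In this literature north-south dynamics is assumed, imported from surface theory, or computed for particular mutation sequences. Here we deduce it from the absence of periodic integral points, as in Thurston's theorem.

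We call $Q$ \emph{Jacobi-finite} if it has a non-degenerate potential over $\mathbb{C}$ with finite-dimensional Jacobian algebra. Every quiver with a reddening sequence is Jacobi-finite \cite{KD}. This covers acyclic quivers and the quivers of Grassmannians, of double Bruhat cells, and of most higher Teichm\"uller spaces for $PGL_m$ \cite{KD,GS}. The quivers of closed surfaces with one puncture have no reddening sequence, but are Jacobi-finite too \cite{LF,Lad}.

For such a quiver we construct a $\Gamma$-invariant intersection form $i\colon\Xt\times\Xt\to\R_{\ge0}$. We say that $L$ \emph{meets} $L'$ if $i(L,L')>0$, and that $L$ meets a set if it meets one of its points. The \emph{attracting} and \emph{repelling cones} of $\phi\in\Gamma$ are
\[
\Delta_\pm:=\{Z\in\Xt\mid \phi^{\mp m}(Z)\to0\text{ as }m\to\infty\}.
\]

\begin{dfn}[Nielsen--Thurston types: Definition \ref{d:types}]
An element $\phi\in\Gamma$ is
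\begin{enumerate}
\item \emph{periodic} if its order is finite,
\item \emph{reducible} if its order is infinite and some positive power fixes a non-zero point of $\Xz$, and
\item \emph{pseudo-Anosov} if every non-zero point of $\Xt$ meets $\Delta_+\cup\Delta_-$.
\end{enumerate}
\end{dfn}

\begin{thm}[Theorem \ref{t:main}]
Let $Q$ be Jacobi-finite. Then every $\phi\in\Gamma$ is of exactly one of the three types. If $\phi$ is pseudo-Anosov, the following hold.
\begin{enumerate}
\item $P\Delta_+$ and $P\Delta_-$ are disjoint non-empty simplices, and every non-zero integral point meets both $\Delta_+$ and $\Delta_-$.
\item The iterates $\phi^{\pm m}$ converge to $P\Delta_\pm$, uniformly on compact subsets of $P\Xt\setminus P\Delta_\mp$. For a fixed power of $\phi$, each orbit converges to a single point.
\item If $Q$ has a reddening sequence or is of Teichm\"uller type, then $(2)$ holds on the whole of $\Xb\setminus P\Delta_\mp$.
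\end{enumerate}
\end{thm}

The two cones also govern the exponentially growing orbits of reducible classes.

\begin{thm}[Theorem \ref{t:cones}]
Let $Q$ be Jacobi-finite. Every $\phi\in\Gamma$ has a power $\psi$ with the following property. The forward orbit of $L\in\Xt$ grows exponentially if and only if $L$ meets $\Delta_-$. In that case there is a Perron unit $\lambda>1$ such that $\lambda^{-m}\psi^m(L)$ converges to a non-zero point of $\Delta_+$.
\end{thm}

As an application, the centralizer of a pseudo-Anosov class is virtually free abelian of finite rank (Corollary \ref{c:cent}). The simplices need not be points (Example \ref{e:prod}). We do not know whether a pseudo-Anosov class of a connected quiver can have more than one stretch factor.

The intersection form is a homogenization of the $E$-invariant of Derksen--Weyman--Zelevinsky \cite{DWZ10} and Derksen--Fei \cite{DF}; Cao's $F$-invariant \cite{Cao} is a close relative. It serves two purposes. First, it forces nearby terms of an orbit to lie almost in one domain of linearity of $\phi$, so that orbits almost satisfy a linear recurrence. Secondly, points which do not meet are positive additive functions on a common abelian category, and the cone of such functions is simplicial \cite{TF}. The decisive step is to show that $\Delta_+$ meets $\Delta_-$. Otherwise a point of these cones would be a summand of an integral point, and we exclude this by the Jordan--H\"older theorem.

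Section \ref{s:form} constructs the intersection form. Section \ref{s:NT} contains the proofs of the theorems above. In Section \ref{s:ex} we give examples and compare our types with those of Thurston and of Ishibashi.

\section{Definition of the intersection form}\label{s:form}

\subsection{The cluster modular group and the tropical compactification}

Let $Q$ be a quiver with vertices $1,\dots,n$, without loops or $2$-cycles. Frozen vertices carry no $\X$-coordinates in \cite{Ish19}, and we omit them. We assume that no vertex is isolated, since otherwise every element of $\Gamma$ has a non-zero periodic integral point. Put $b_{jk}:=\#\{k\to j\}-\#\{j\to k\}$ and $[a]_+:=\max\{a,0\}$.

Each seed $v$ reached from $Q$ by mutations has charts $X^v\colon\Xp\to\R^n_{>0}$ and $x^v\colon\Xt\to\R^n$. The mutation at $k$ changes them by $X'_k=X_k^{-1}$, $x'_k=-x_k$ and, for $j\ne k$,
\begin{equation}\label{e:mut}
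X'_j=X_j(1+X_k)^{[b_{jk}]_+}(1+X_k^{-1})^{-[-b_{jk}]_+},\qquad x'_j=x_j+[s\,b_{jk}]_+x_k,
\end{equation}
where $s=\pm1$ is chosen so that $sx_k\ge0$.

We identify $\Xt$ with $\R^n$, and $\Xz$ with $\Z^n$, by the initial chart. Sums, spans, the standard basis $e_1,\dots,e_n$ and the $\ell^1$-norm $|\cdot|$ refer to this chart. We write $P\Xt$ for the sphere of rays.

An element $\phi\in\Gamma$ is represented by a sequence of mutations followed by a relabeling which restores $Q$. Fix such a word. Prescribing the sign $s$ at each step turns the word into a matrix in $GL_n(\Z)$, which we call a \emph{branch} of $\phi$. The space $\R^n$ is covered by finitely many rational polyhedral cones, on each of which $\phi$ equals a branch. In particular $\phi$ is Lipschitz and positively homogeneous.

We also identify $\Xp$ with $\R^n$, by the logarithm of the initial chart. Then $\Xb$ is the radial compactification of $\R^n$. We write $\tilde\phi$ for the action of $\phi$ on $\Xp=\R^n$. Since $\log(1+e^x)-[x]_+$ is bounded, $\tilde\phi-\phi$ is bounded.

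\subsection{Heart cones}

Let $\Lambda$ be a finite-dimensional basic $\mathbb{C}$-algebra with simple modules $S_1,\dots,S_n$. All modules are finite-dimensional. For $\theta\in\R^n$, let $\theta(M)$ be the scalar product of $\theta$ with the dimension vector of $M$, and put
\[
F_M(\theta):=\max_{M'\subset M}\theta(M').
\]
Following \cite{BPPW}, the \emph{heart cone} of a torsion pair $(\T,\F)$ in $\operatorname{mod}\Lambda$ is
\[
K=\{\theta\in\R^n\mid \theta\ge0\text{ on }\T,\ \theta\le0\text{ on }\F\}.
\]
Part (1) of the next lemma appears in \cite[\S3]{TF}. We include a proof for completeness.

\begin{lem}\label{l:heart}
Let $K$ be a heart cone.
\begin{enumerate}
\item $K$ is a simplicial cone.
\item Let $L\in K$ be integral, and let $Z\in K\setminus\{0\}$ satisfy $L-Z\in K$. Then $Z-cY\in K$ for some $c>0$ and some non-zero integral $Y\in K$.
\item Every $F_M$ is additive on $K$.
\end{enumerate}
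\end{lem}

\begin{proof}
Let $\mathcal{H}$ be the tilt of $\operatorname{mod}\Lambda$ at $(\T,\F)$ \cite{HRS}. It is an abelian category with Grothendieck group $\Z^n$, and the classes of its objects are the differences $[T]-[F]$ with $T\in\T$ and $F\in\F$. Hence $K$ is the cone of all non-negative additive functions on $\mathcal{H}$.

(1) For $\theta,\eta\in K$ and $A\in\mathcal{H}$, put
\[
(\theta\wedge\eta)(A):=\inf\sum_j\min\{\theta(A_j),\eta(A_j)\},
\]
where the infimum runs over finite filtrations of $A$ and the $A_j$ are their subquotients. Refinement does not increase the sum, so $\theta\wedge\eta$ is additive by Schreier's refinement theorem. It is the greatest lower bound of $\theta$ and $\eta$ for the order defined by $K$. Thus $K-K$ is a finite-dimensional vector lattice with closed positive cone. Such a cone is simplicial by Yudin's theorem.

(2) The objects on which $L$ vanishes form a Serre subcategory, and both $L$ and $Z$ descend to the quotient. There $L\ge1$ on non-zero objects, so every object has finite length. Choose a simple object $S$ with $c:=Z(S)>0$, and let $Y$ be the Jordan--H\"older multiplicity of $S$.

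(3) Let $tM$ be the torsion part of $M$. For $\theta\in K$ and $M'\subset M$ we have $\theta(M')\le\theta(M'\cap tM)\le\theta(tM)$. Hence $F_M(\theta)=\theta(tM)$.
\end{proof}

\subsection{The homogenized $E$-invariant}

A \emph{copresentation} is a map $f\colon I^0\to I^1$ of injective modules. Its \emph{class} is $[I^1]-[I^0]\in\Z^n$, in the basis of indecomposable injectives. It is \emph{reduced} if $I^0$ and $I^1$ have no common summand. For a second copresentation $g\colon J^0\to J^1$, put $E(f,g):=\dim\Hom_{K^b}(f,g[1])$. Then
\begin{equation}\label{e:E}
\begin{split}
E(f,g)&=\dim\coker\bigl(\Hom(\ker f,J^0)\to\Hom(\ker f,J^1)\bigr)\\
&=\dim\Hom(\coker\nu^{-1}g,\ker f),
\end{split}
\end{equation}
where $\nu$ is the Nakayama functor. Let $E_\Lambda(\theta,\eta)$ be the minimum of $E(f,g)$ over all $f$ of class $\theta$ and $g$ of class $\eta$. It is attained by a general pair of reduced copresentations. See \cite{DF} or \cite[\S2]{Fei} for these facts.

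Taking direct sums, we see that $E_\Lambda$ is subadditive in each variable. Also $0\le E_\Lambda(\theta,\eta)\le C|\theta||\eta|$. Hence
\[
e_\Lambda(\theta,\eta):=\inf_{k,l\ge1}\frac{E_\Lambda(k\theta,l\eta)}{kl}=\lim_{m\to\infty}\frac{E_\Lambda(m!\,\theta,m!\,\eta)}{(m!)^2}
\]
extends to a continuous function on $\R^n\times\R^n$. It is sublinear, that is, subadditive and positively homogeneous, in each variable, and it satisfies the same bound.

We use the following theorem of Fei.

\begin{thm}[{\cite[Corollary 1.4]{Fei}}]\label{t:Fei}
Let $M$ be a module and $\eta\in\Z^n$, and let $g_l$ be a general reduced copresentation of class $l\eta$. The dimensions of the cokernel and of the kernel of $\Hom(M,g_l)$, divided by $l$, tend to $F_M(\eta)$ and to $F_M(\eta)-\eta(M)$, respectively.
\end{thm}

\begin{lem}\label{l:e}
\begin{enumerate}
\item In each variable, $e_\Lambda$ is additive on every heart cone.
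\item Let $\theta,\eta\in\R^n$, let $N\ne0$ be a module, and let $c>0$ satisfy $\eta(N')\ge c\dim N'$ for all quotients $N'$ of $N$. Then $e_\Lambda(\theta,\eta)\ge-c\,\theta(N)/\dim N$.
\end{enumerate}
\end{lem}

\begin{proof}
For integral $\theta$ and $\eta$, the first line of \eqref{e:E} and Theorem \ref{t:Fei} give
\begin{equation}\label{e:inf}
e_\Lambda(\theta,\eta)=\inf\{k^{-1}F_{\ker f}(\eta)\mid k\ge1,\ f\text{ reduced of class }k\theta\}.
\end{equation}
The functions on the right are uniformly Lipschitz in $\eta$, because $\dim\ker f\le Ck|\theta|$. Hence \eqref{e:inf} holds for real $\eta$.

(1) By Lemma \ref{l:heart}(3), the restriction of $e_\Lambda(\theta,\cdot)$ to a heart cone is an infimum of additive functions, so it is superadditive. It is also subadditive. Real $\theta$ are covered by homogeneity and continuity. For the other variable use the second line of \eqref{e:E}. It writes $e_\Lambda(\cdot,\eta)$ as an infimum of functions $\theta\mapsto l^{-1}(F_M(\theta)-\theta(M))$, where $M=\coker\nu^{-1}g$ and $g$ is reduced of class $l\eta$.

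(2) We may assume that $\theta$ is integral. Let $f$ have class $k\theta$. Applying $\Hom(N,-)$ to $f$ gives $\dim\Hom(N,\ker f)\ge-k\theta(N)$. Let $M'$ be the sum of the images of all maps $N\to\ker f$. Then $\dim N\cdot\dim M'\ge-k\theta(N)$. Moreover $M'$ is filtered by quotients of $N$, so $F_{\ker f}(\eta)\ge\eta(M')\ge c\dim M'$. Now apply \eqref{e:inf}.
\end{proof}

\subsection{The intersection form}

\begin{thm}\label{t:form}
Let $Q$ be Jacobi-finite. There are a finite-dimensional Jacobian algebra $\Lambda$ of $Q$ and a continuous, symmetric, $\Gamma$-invariant function $i\colon\Xt\times\Xt\to\R_{\ge0}$ with the following properties.
\begin{enumerate}
\item[(I1)] In every chart, $i$ is sublinear in each variable. In the initial chart,
\[
|i(L,Z)-i(L',Z)|\le C|L-L'||Z|.
\]
\item[(I2)] $i(L,L')\ge-x^v_k(L)\,x^v_k(L')$ for every seed $v$ and every $k$.
\item[(I3)] If no two distinct points of a set meet, then the set lies in a heart cone of $\Lambda$.
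\item[(I4)] For every $L$, the function $i(\cdot,L)$ is additive on every heart cone of $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Choice of the potential.} Let $E_Q(\theta,\eta)$ be the minimum of $E_\Lambda(\theta,\eta)$ over the finite-dimensional Jacobian algebras of non-degenerate potentials on $Q$. We claim that one potential attains all these minima.

Fix $\theta,\eta$, and take a potential $W_0$ and copresentations $f,g$ attaining the minimum. Let $D$ be the dimension of the Jacobian algebra of $W_0$, and lift the matrix entries of $f$ and $g$ to the path algebra. For any potential $W$, let $\Lambda'_W$ be its Jacobian algebra modulo paths of length greater than $D$. Both $\dim\Lambda'_W$ and the value of $E(f,g)$ over $\Lambda'_W$ are coranks of matrices depending polynomially on finitely many coefficients of $W$. Hence $\dim\Lambda'_W\le D$ and $E(f,g)\le E_Q(\theta,\eta)$ on a Zariski open set containing $W_0$. The first inequality forces paths of length $D$ to vanish in $\Lambda'_W$, so that $\Lambda'_W$ is the whole Jacobian algebra.

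A potential is non-degenerate as soon as it avoids countably many hypersurfaces \cite[Corollary 7.4]{DWZ08}. Since $\mathbb{C}$ is uncountable, some $W$ satisfies all these conditions, for all $\theta,\eta$. This proves the claim. Let $\Lambda$ be the Jacobian algebra of $W$, and define
\[
i(\theta,\eta):=e_\Lambda(\theta,\eta)+e_\Lambda(\eta,\theta).
\]

\emph{Invariance.} Homotopy classes of copresentations correspond to decorated representations. Under this correspondence the class becomes the $g$-vector, and $E$ becomes $E^{\mathrm{inj}}$; see \cite[\S10]{DWZ10} and \cite{DF}. We use three properties of mutation.
\begin{itemize}
\item It preserves non-degeneracy, and finite-dimensionality of the Jacobian algebra \cite[Corollary 6.6]{DWZ08}.
\item It preserves $E(f,g)+E(g,f)$ \cite[Theorem 7.1]{DWZ10}.
\item The mutation at $k$ changes the class $\theta$ of $f$ by $\theta'_k=-\theta_k$ and $\theta'_j=\theta_j+[b_{jk}]_+\theta_k+b_{jk}a$, where $a=\dim\Hom(S_k,\ker f)$ \cite[Lemma 5.2]{DWZ10}.
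\end{itemize}
If $f$ is reduced, it kills the socle of $I^0$. Then $a=[-\theta_k]_+$, and $\theta\mapsto\theta'$ is the tropical mutation \eqref{e:mut}. For the mutated quiver $Q'$ we obtain
\[
E_{Q'}(\theta',\eta')+E_{Q'}(\eta',\theta')\le E_Q(\theta,\eta)+E_Q(\eta,\theta).
\]
Equality holds by symmetry. Thus the construction gives the same function $i$ in every chart. Its expression in a chart depends only on the quiver of that chart, so $i$ is $\Gamma$-invariant.

\emph{The four properties.} Property (I1) follows from sublinearity and the bound on $e_\Lambda$. Property (I2) is Lemma \ref{l:e}(2) for $N=S_k$, applied in the chart $v$. Property (I4) is Lemma \ref{l:e}(1).

For (I3), let $\T_\eta$ consist of the modules with $\eta>0$ on all non-zero quotients. It is a torsion class, and $\eta\le0$ on the corresponding torsion-free class \cite[\S3.1]{BKT}. Suppose that no two distinct points of $S$ meet. By Lemma \ref{l:e}(2), we have $\theta\ge0$ on $\T_\eta$ for all $\theta,\eta\in S$. Let $\T$ be the torsion class of modules filtered by objects of the $\T_\eta$, $\eta\in S$. Then each $\theta\in S$ is non-negative on $\T$, and non-positive on $\T^\perp\subset\T_\theta^\perp$.
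\end{proof}

For integral points, (I3) is close to results of Asai and Iyama \cite{AI}.

\section{Nielsen--Thurston types and their dynamics}\label{s:NT}

From now on $Q$ is Jacobi-finite, $\phi\in\Gamma$, and $\psi:=\phi^{n!}$. The classes $\phi$ and $\psi$ have the same cones $\Delta_\pm$, and passing to the inverse exchanges the two cones.

\begin{dfn}[Nielsen--Thurston types]\label{d:types}
The class $\phi$ is \emph{periodic} if its order is finite. It is \emph{reducible} if its order is infinite and it has a periodic point in $\Xz\setminus\{0\}$. It is \emph{pseudo-Anosov} if every non-zero point of $\Xt$ meets $\Delta_+\cup\Delta_-$.
\end{dfn}

Let $\mathcal{Y}$ be $P\Xt$ or $\Xb$. We say that $\phi$ has \emph{north-south dynamics} on $\mathcal{Y}$ if, for both signs, every compact subset of $\mathcal{Y}\setminus P\Delta_\mp$ is mapped into any given neighborhood of $P\Delta_\pm$ by $\phi^{\pm m}$ for all large $m$. The \emph{growth rate} of a sequence $(v_m)_{m\ge0}$ in $\R^n$ is $\limsup|v_m|^{1/m}$. A \emph{Perron unit} is a real algebraic unit greater than the moduli of its other conjugates.

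\begin{thm}\label{t:main}
\begin{enumerate}
\item The class $\phi$ is of exactly one of the three types.
\item If $\phi$ is pseudo-Anosov, then $P\Delta_+$ and $P\Delta_-$ are disjoint non-empty simplices. Every point outside $\Delta_\pm$, and in particular every non-zero integral point, meets $\Delta_\pm$.
\item The class $\phi$ is pseudo-Anosov if and only if it has north-south dynamics on $P\Xt$. In that case $\psi^{\pm m}(y)$ converges to a point of $P\Delta_\pm$ for every $y\in P\Xt\setminus P\Delta_\mp$.
\item Suppose that $Q$ has a reddening sequence, or that its $\X$-space satisfies the growth condition $(\mathrm{T1})$ of \cite{Ish19}, as it does for Teichm\"uller type. Then $(3)$ holds with $\Xb$ in place of $P\Xt$.
\end{enumerate}
\end{thm}

We deduce this from a statement about arbitrary classes.

\begin{thm}\label{t:cones}
\begin{enumerate}
\item The cones $\Delta_\pm$ are simplicial, possibly zero. The map $\psi^{\pm1}$ multiplies each extremal ray of $\Delta_\pm$ by a Perron unit greater than $1$, called its \emph{stretch factor}.
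\item Each extremal ray of $\Delta_\pm$ meets an extremal ray of $\Delta_\mp$ with the same stretch factor.
\item The sequence $(\psi^mL)$ has growth rate greater than $1$ if and only if $L$ meets $\Delta_-$. In that case $\lambda^{-m}\psi^mL$ converges to a non-zero point of $\Delta_+$, where $\lambda$ is the largest stretch factor of an extremal ray of $\Delta_-$ meeting $L$. If $\Delta_-\ne\{0\}$, these points $L$ form a dense open set.
\end{enumerate}
\end{thm}

\subsection{The attracting and repelling cones}

Call a set $S$ \emph{isotropic} if $i$ vanishes on $S\times S$. By (I2), no coordinate of any chart takes both signs on such a set. Hence an isotropic set lies in a closed orthant, and every element of $\Gamma$ agrees on it with a single branch.

Put $\ell(L):=\sum_k\bigl(i(L,e_k)+i(L,-e_k)\bigr)$. By (I1) and (I2), we have $|L|\le\ell(L)\le C|L|$. By invariance and (I4), the function $\ell\circ\gamma$ is additive on heart cones for every $\gamma\in\Gamma$.

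\begin{lem}\label{l:simp}
The sets $\Delta_\pm$ are isotropic simplicial cones. The map $\psi^{\pm1}$ is linear on $\Delta_\pm$, and multiplies each extremal ray by a number greater than $1$.
\end{lem}

\begin{proof}
For $Z,Z'\in\Delta_+$ we have $i(Z,Z')=i(\phi^{-m}Z,\phi^{-m}Z')\to0$. Hence $\Delta_+$ is isotropic, and lies in a heart cone $K$ by (I3). For $Z_1,Z_2\in K$,
\[
\ell(\phi^{-m}(Z_1+Z_2))=\ell(\phi^{-m}Z_1)+\ell(\phi^{-m}Z_2).
\]
So $Z_1+Z_2$ belongs to $\Delta_+$ if and only if $Z_1$ and $Z_2$ do. Thus $\Delta_+$ is a face of $K$, and is simplicial by Lemma \ref{l:heart}(1). The map $\phi$ is a linear automorphism of $\Delta_+$, and permutes its at most $n$ extremal rays. Hence $\psi$ preserves each of them. The multipliers exceed $1$ by the definition of $\Delta_+$.
\end{proof}

The following lemma is the source of all our transversality statements.

\begin{lem}[no integral approximation]\label{l:key}
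A non-zero point $Z\in\Delta_+\cup\Delta_-$ does not lie in the linear span of the integral points which do not meet $Z$.
\end{lem}

\begin{proof}
Suppose that $Z$ lies in the span of integral points $L_1,\dots,L_r$ with $i(L_j,Z)=0$. Put $L:=\sum L_j$. For small $\varepsilon>0$, the point $L-\varepsilon Z$ is a non-negative combination of the $L_j$. By (I1) it does not meet $Z$. By (I3), some heart cone $K$ contains $Z$ and $L-\varepsilon Z$, and hence $L$.

Lemma \ref{l:heart}(2) gives $c>0$ and a non-zero integral $Y\in K$ with $Z-cY\in K$. For all $m\in\Z$ we get
\[
\ell(\phi^mZ)\ge c\,\ell(\phi^mY)\ge c,
\]
because $\phi^mY$ is a non-zero integral point. This contradicts $Z\in\Delta_+\cup\Delta_-$.
\end{proof}

\subsection{Orbits of exponential growth}

A \emph{coarse orbit} of $\psi$ is a sequence $(v_m)_{m\ge0}$ in $\R^n$ such that $v_{m+1}-\psi(v_m)$ is bounded. Forward orbits in $\Xt$ and in $\Xp$ are coarse orbits.

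\begin{prop}\label{p:asym}
Let $(v_m)$ be a coarse orbit of $\psi$ with growth rate $\rho>1$. For some integer $d\ge0$, the sequence $m^{-d}\rho^{-m}v_m$ converges to a non-zero point $Z\in\Delta_+$ with $\psi Z=\rho Z$.
\end{prop}

\begin{proof}
The rate $\rho$ is finite since $\psi$ is Lipschitz. Choose $\sigma$ with $\sqrt\rho<\sigma<\rho$, so that $v_m=O(\sigma^{2m})$. Fix a word for $\psi$. Let $\sum_{j=0}^Dp_jt^j$ be the product of the characteristic polynomials of its branches.

Fix $j,j'\in\{0,\dots,D\}$. By invariance and (I1), the number $i(v_{m+j},v_{m+j'})$ changes by $O(\sigma^{2m})$ when $m$ increases by one. Summing, we get
\begin{equation}\label{e:near}
i(v_{m+j},v_{m+j'})=O(\sigma^{2m}).
\end{equation}

Consider one mutation of the word, and evaluate the tropical coordinate which it mutates at $v_m,\dots,v_{m+D}$. Let $s$ be the sign of a value of largest modulus. By (I2) and \eqref{e:near}, any value of the opposite sign is $O(\sigma^m)$. So using this $s$ in \eqref{e:mut} causes an error $O(\sigma^m)$ at each of the $D+1$ points. Doing this at every step, we obtain a branch $A_m$ with
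\[
v_{m+j+1}=A_mv_{m+j}+O(\sigma^m)\qquad(0\le j<D).
\]
The constants do not depend on $m$, as there are finitely many branches. The Cayley--Hamilton theorem now gives
\[
\sum_{j=0}^Dp_jv_{m+j}=O(\sigma^m).
\]

We solve this recurrence one linear factor at a time. It shows that $v_m$ is an exponential polynomial in $m$, up to an error $O(m^D\sigma^m)$. Its leading terms have bases of modulus $\rho$. Hence, for some $d\ge0$,
\[
m^{-d}\rho^{-m}v_m=\tau(m)+o(1),
\]
where $\tau\colon\Z\to\R^n$ is a non-zero finite sum $\tau(m)=\sum_\zeta\zeta^mw_\zeta$ with $|\zeta|=1$.

Since $\psi$ is Lipschitz and homogeneous, $\psi(\tau(m))-\rho\,\tau(m+1)\to0$ as $m\to\infty$. Choose $m_r\to\infty$ with $\zeta^{m_r}\to1$ for all $\zeta$. Substituting $m+m_r$ for $m$, we obtain $\psi(\tau(m))=\rho\,\tau(m+1)$ for every $m\in\Z$. Thus $Z:=\tau(0)$ is non-zero, and $\rho^{-m}\psi^mZ=\tau(m)$ is bounded on $\Z$. In particular $Z\in\Delta_+$. By Lemma \ref{l:simp}, $\psi$ is diagonal on $\Delta_+$ with positive entries. Boundedness therefore forces $\psi Z=\rho Z$, and $\tau$ is constant.
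\end{proof}

\subsection{Transversality}

\begin{lem}\label{l:Perron}
Let $Z$ span an extremal ray of $\Delta_+$, with $\psi Z=\lambda Z$. Let $H$ be the smallest rational subspace of $\R^n$ containing $Z$. Then $\lambda$ is a Perron unit. Moreover, there is an open cone $U\subset H$ containing $Z$ such that $\lambda^{-m}\psi^mL$ converges to a positive multiple of $Z$ for each $L\in U$.
\end{lem}

\begin{proof}
Take a rational polyhedral cone containing $Z$ on which $\psi$ equals a branch $A$. A rational linear form which vanishes at $Z$ vanishes on $H$. So this cone contains a conical neighborhood $U_0$ of $Z$ in $H$. Since $A\in GL_n(\Z)$ and $AZ=\lambda Z$, the number $\lambda$ is an algebraic unit, and $AH=H$. Let $q$ be the minimal polynomial of $\lambda$. The kernel of $q(A)$ is rational and contains $Z$, so it contains $H$. Therefore $A|_H$ is semisimple, and its eigenvalues are the conjugates of $\lambda$.

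Let $H'\subset H$ be the real invariant subspace belonging to the eigenvalues of modulus at least $\lambda$. The powers of $\lambda A^{-1}$ are bounded on $H'$. For small $u\in H'$, we therefore have $A^{-m}(Z\pm u)\in U_0$ for all $m\ge0$. Hence $\psi^{-m}(Z\pm u)=A^{-m}(Z\pm u)\to0$, and $Z\pm u\in\Delta_+$. As $Z$ is extremal, $u\in\R Z$.

Thus $\lambda$ is a simple eigenvalue of $A|_H$, and all other eigenvalues have smaller modulus. This proves the first assertion. For $L\in H$ near $Z$, the points $\lambda^{-m}A^mL$ remain in $U_0$ and converge to a positive multiple of $Z$. This proves the second.
\end{proof}

\begin{prop}\label{p:trans}
Let $Z$ and $\lambda$ be as in Lemma \ref{l:Perron}. Then $Z$ meets an extremal ray of $\Delta_-$ with stretch factor $\lambda$.
\end{prop}

\begin{proof}
The integral points of $U$ span $H$, which contains $Z$. By Lemma \ref{l:key}, one of them, say $L$, meets $Z$. Since $i(\psi^{-m}L,Z)=\lambda^mi(L,Z)$, the backward orbit of $L$ has growth rate $\rho\ge\lambda$. By Proposition \ref{p:asym} for $\psi^{-1}$, this orbit converges, after rescaling, to a non-zero $Z'\in\Delta_-$ with $\psi^{-1}Z'=\rho Z'$.

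The point $Z'$ lies in the span of the integral points $\psi^{-m}L$. By Lemma \ref{l:key} again, it meets one of them. Being an eigenvector, it meets $L$. For some $c>0$ we have
\[
\rho^m\,i(L,Z')=i(\psi^mL,Z')=\lambda^m\bigl(c\,i(Z,Z')+o(1)\bigr).
\]
As $\rho\ge\lambda$, this forces $\rho=\lambda$ and $i(Z,Z')>0$. Finally, $Z'$ is a sum of extremal vectors with stretch factor $\lambda$. By (I1), one of them meets $Z$.
\end{proof}

By (I4), it follows that every non-zero point of $\Delta_\pm$ meets $\Delta_\mp$.

\begin{cor}\label{c:pure}
In Proposition \ref{p:asym} we have $d=0$.
\end{cor}

\begin{proof}
The limit $Z$ is a sum of extremal vectors with stretch factor $\rho$. By Proposition \ref{p:trans} and (I4), it meets an extremal vector $Z'\in\Delta_-$ with stretch factor $\rho$. The numbers $a_m:=i(v_m,Z')$ satisfy $a_{m+1}=\rho a_m+O(1)$, so $a_m=O(\rho^m)$. On the other hand, $m^{-d}\rho^{-m}a_m\to i(Z,Z')>0$.
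\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cones}]
Parts (1) and (2) follow from Lemmas \ref{l:simp} and \ref{l:Perron} and Proposition \ref{p:trans}, applied to $\phi^{\pm1}$.

For (3), let $\rho$ be the growth rate of $(\psi^mL)$. If $L$ meets an extremal vector $Z'\in\Delta_-$ with stretch factor $\lambda'$, then $i(\psi^mL,Z')=\lambda'^m\,i(L,Z')$, so $\rho\ge\lambda'$. Conversely, let $\rho>1$. Then $\rho^{-m}\psi^mL$ tends to a non-zero $Z\in\Delta_+$. The vector $Z'$ in the proof of Corollary \ref{c:pure} has stretch factor $\rho$, and satisfies $i(L,Z')=i(Z,Z')>0$.

The points which do not meet $\Delta_-$ form a closed cone. If this cone had interior, its integral points would span $\R^n$. By Lemma \ref{l:key}, this is impossible unless $\Delta_-=\{0\}$.
\end{proof}

\subsection{Pseudo-Anosov classes}

Choose a generator of each extremal ray of $\Delta_\pm$. Let $h_\pm(L)$ be the sum of the intersection numbers of $L$ with these generators. By (I1), $L$ meets $\Delta_\pm$ if and only if $h_\pm(L)>0$. The zero set of $h_\pm$ is $\psi$-invariant. If $\kappa>1$ is a lower bound for the stretch factors, then
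\begin{equation}\label{e:h}
h_+(\psi L)\le\kappa^{-1}h_+(L),\qquad h_-(\psi L)\ge\kappa\,h_-(L).
\end{equation}
In particular, $h_+$ and $h_-$ vanish at every point whose two-sided orbit is bounded.

\begin{prop}\label{p:fill}
If $\phi$ has no periodic point in $\Xz\setminus\{0\}$, then $\phi$ is pseudo-Anosov.
\end{prop}

\begin{proof}
Let $\N:=\{h_+=h_-=0\}$. This is a closed $\psi$-invariant cone, and it is convex in every chart by (I1). We must show that $\N=\{0\}$.

We first show that $\psi$ fixes no ray of $\N$. Let $Z\ne0$ and $\psi Z=\mu Z$ with $\mu>0$. If $\mu\ne1$, then $Z$ lies in one of the cones $\Delta_\pm$ and meets the other, so $Z\notin\N$. The case $\mu=1$ does not occur. Indeed, the fixed point set of $\psi$ is a finite union of rational polyhedral cones, and it contains no non-zero integral point.

Assume that $\N\ne\{0\}$. If $\N$ is not a linear subspace in some chart, then $P\N$ is homeomorphic to a closed ball, and Brouwer's theorem gives a fixed ray. Hence $\N$ is a linear subspace in every chart. Choose $L\in\N$ and $k$ with $x_k(L)=1$. In the chart $x'$ obtained by mutation at $k$, formula \eqref{e:mut} gives
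\[
x'(L)+x'(-L)=(b_{jk})_j.
\]
This vector lies in $x'(\N)$, and it is non-zero because $k$ is not isolated. So $\N$ contains a non-zero integral point $L_0$.

The point $L_0$ is not periodic, so $|\psi^mL_0|\to\infty$. Let $Y\in\N$ be an accumulation point of $\psi^mL_0/|\psi^mL_0|$. For $j,j'\in\Z$, invariance gives
\[
i(\psi^jY,\psi^{j'}Y)=\lim_m\frac{i(\psi^jL_0,\psi^{j'}L_0)}{|\psi^mL_0|^2}=0.
\]
By (I1), the closed convex cone $\N'\subset\N$ generated by the orbit of $Y$ is isotropic. Therefore $\N'$ lies in an orthant, and $\psi$ is linear on it. As $\psi$ permutes its generators, $\psi\N'=\N'$. Brouwer's theorem gives a fixed ray in $\N'$, a contradiction.
\end{proof}

From here the passage to north-south dynamics follows the classical argument for surfaces; compare \cite{Iva}.

\begin{proof}[Proof of Theorem \ref{t:main}(1)--(3)]
(1) By \eqref{e:h}, a pseudo-Anosov class has no non-zero periodic point. So it is neither periodic nor reducible. Proposition \ref{p:fill} gives the converse.

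(2) Let $\phi$ be pseudo-Anosov. The function $h_++h_-$ is continuous, homogeneous and positive off the origin, so it is comparable to $|\cdot|$. At least one of the cones $\Delta_\pm$ is non-zero, and hence both are, by Theorem \ref{t:cones}(2). They have only the origin in common, since they are isotropic and every non-zero point of one meets the other.

If $h_-(L)=0$, then $h_-(\psi^mL)=0$ for all $m$, and $h_+(\psi^mL)\to0$. Thus $L\in\Delta_-$. By symmetry,
\[
\{h_\pm=0\}=\Delta_\pm.
\]
The orbit of a non-zero integral point stays away from the origin, so such a point lies in neither cone.

(3) Let $\phi$ be pseudo-Anosov. The function $h_+/h_-$ is continuous on $P\Xt\setminus P\Delta_-$, tends to infinity at $P\Delta_-$, and vanishes exactly on $P\Delta_+$. By \eqref{e:h}, $\psi$ divides it by at least $\kappa^2$. This and the symmetric statement give north-south dynamics for $\psi$, and hence for $\phi$, which preserves $\Delta_\pm$. Convergence to a point follows from Theorem \ref{t:cones}(3).

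Conversely, under north-south dynamics every periodic ray lies in $\Delta_+\cup\Delta_-$. So no non-zero integral point is periodic, and Proposition \ref{p:fill} applies.
\end{proof}

\subsection{Orbits in the positive real part}

\begin{lem}\label{l:unb}
Under either hypothesis of Theorem \ref{t:main}(4), let $\phi$ be pseudo-Anosov. Then $\tilde\psi$ has no bounded forward orbit in $\Xp$.
\end{lem}

\begin{proof}
Under (T1), every orbit of an element of infinite order diverges \cite[proof of Proposition 2.6]{Ish19}.

Suppose that $Q$ has a reddening sequence. Then its cluster complex lies in no half-space. By \cite[Theorem 0.3 and Proposition 0.14]{GHKK}, each $a\in\Z^n$ gives a theta function $\vartheta_a$ on $\X$. It is a Laurent polynomial with non-negative integer coefficients in every chart, and contains the monomial $X^a$ in the initial chart. Put $\Theta:=\sum_k(\vartheta_{e_k}+\vartheta_{-e_k})$. Its tropicalization satisfies $\Theta^t(L)\ge|L|/n$.

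If some forward orbit is bounded, an accumulation point $p$ of it has a bounded two-sided orbit. For a seed $v$, define $L_v\in\Xt$ by $x^v(L_v)=\log X^v(p)$. In the chart $v$, the function $\Theta\circ\tilde\psi^m$ is a Laurent polynomial with non-negative integer coefficients, so it dominates each of its monomials. Hence
\[
\log\Theta(\tilde\psi^mp)\ge\Theta^t(\psi^mL_v)\ge|\psi^mL_v|/n\qquad(m\in\Z).
\]
Thus the two-sided orbit of $L_v$ is bounded, and $L_v=0$ because $\phi$ is pseudo-Anosov. So all coordinates of $p$ in all charts equal $1$. But then \eqref{e:mut} gives $X'_j(p)=2^{b_{jk}}$, and some $b_{jk}$ is non-zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
North-south dynamics on $\Xb$ restricts to $P\Xt$, which gives one implication. Let $\phi$ be pseudo-Anosov. Since $\tilde\psi-\psi$ is bounded and $h_\pm$ are Lipschitz, there is $C>0$ with
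\[
h_+(\tilde\psi p)\le\kappa^{-1}h_+(p)+C,\qquad h_-(\tilde\psi p)\ge\kappa\,h_-(p)-C
\]
for all $p\in\Xp=\R^n$. Fix $\kappa'\in(1,\kappa)$ and put $R:=C/(\kappa-\kappa')$. For some constant $C'$ and all $m\ge0$, we obtain
\begin{equation}\label{e:int}
h_+(\tilde\psi^mp)\le h_+(p)+C',\qquad h_-(\tilde\psi^mp)\ge\kappa'^m\,h_-(p)\ \text{ if }h_-(p)>R.
\end{equation}

Along a forward orbit $h_+$ is bounded. By Lemma \ref{l:unb}, $h_-$ must therefore exceed $R$ at some time. From then on the orbit grows exponentially. By Proposition \ref{p:asym}, it converges in $\Xb$ to a point of $P\Delta_+$.

For $c>0$, let $\Omega_c\subset\Xb$ consist of the interior points with $h_->R$ and $h_+<c\,h_-$, together with the boundary points with $h_+<c\,h_-$. This set is open. By \eqref{e:h} and \eqref{e:int}, its iterates converge uniformly to $P\Delta_+$. Every point of $\Xb\setminus P\Delta_-$ has an iterate in some $\Omega_c$, so the convergence is uniform on compact sets. The same argument applies to $\psi^{-1}$.
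\end{proof}

\subsection{Centralizers}

\begin{cor}\label{c:cent}
The centralizer in $\Gamma$ of a pseudo-Anosov class is virtually free abelian of rank at most $\dim\Delta_+$.
\end{cor}

\begin{proof}
The centralizer preserves the isotropic cones $\Delta_\pm$, so it acts linearly on each of them. A subgroup $G$ of finite index preserves all their extremal rays. The logarithms of the multipliers define a homomorphism $\chi$ from $G$ to a real vector space. By Theorem \ref{t:cones}(2) and the invariance of $i$, each multiplier on $\Delta_-$ is the inverse of a multiplier on $\Delta_+$. So $\chi(G)$ spans a space of dimension at most $\dim\Delta_+$.

The proper function $h:=h_++h_-$ satisfies $h(\gamma L)\le\exp(|\chi(\gamma)|)\,h(L)$ for $\gamma\in G$. Hence a bound on $\chi(\gamma)$ leaves finitely many possibilities for the integral points $\gamma(e_1),\dots,\gamma(e_n)$. These are the $g$-vectors of a seed, and they determine $\gamma$ \cite{Nak}. Thus $\chi$ has finite kernel and discrete image.
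\end{proof}

\section{Basic examples and comparison with earlier classifications}\label{s:ex}

A cluster-reducible class in the sense of \cite{Ish19} permutes the vertices of a simplex of the cluster complex. Their $g$-vectors are then periodic integral points. Hence every pseudo-Anosov class is cluster-pseudo-Anosov. By Theorem \ref{t:main}, the cluster-pseudo-Anosov classes with a filling pair $(\Delta_+,\Delta_-)$ are exactly those which have no periodic integral point outside the cluster complex either. For Jacobi-finite quivers, this answers the question at the end of \cite[\S2.3]{Ish19}.

\begin{ex}[Type $L_k$]
Let $Q$ have two vertices joined by $k\ge2$ arrows. The generator $\phi_k$ of $\Gamma$ acts by
\[
\phi_k(x_1,x_2)=(x_2+k[x_1]_+,\,-x_1),
\]
and is cluster-pseudo-Anosov. For $k=2$ it fixes $(1,-1)$, the core curve of an annulus, and so it is reducible.

For $k\ge3$, put $\lambda:=(k+\sqrt{k^2-4})/2$. By \cite[Appendix A]{Ish19}, the only periodic rays are the irrational rays through $(\lambda,-1)$ and $(1,-\lambda)$. Hence $\phi_k$ is pseudo-Anosov. These two rays are $\Delta_+$ and $\Delta_-$, and $\phi_k$ multiplies them by $\lambda$ and $\lambda^{-1}$.
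\end{ex}

\begin{ex}[Simplices of positive dimension]\label{e:prod}
Let $Q$ be the disjoint union of quivers of types $L_k$ and $L_l$, with $k,l\ge3$. The class $(\phi_k,\phi_l)$ is pseudo-Anosov, and $P\Delta_\pm$ are segments. If $k\ne l$, there are two stretch factors. If $k=l$, both segments are fixed pointwise.
\end{ex}

\begin{ex}[Punctured surfaces]
Let $Q$ come from an ideal triangulation of a closed surface with punctures, other than the thrice-punctured sphere. The points of $\Xz$ are laminations made of finitely many essential curves and ideal arcs \cite{FG07}. A mapping class therefore has a non-zero periodic integral point exactly when some power preserves an essential curve or an arc. Hence a mapping class is pseudo-Anosov in our sense if and only if it is so in Thurston's. Theorem \ref{t:main} recovers the north-south dynamics of such a class without any topology of the surface, apart from the assertion that the two simplices are points.
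\end{ex}

\begin{thebibliography}{DWZ10}

\bibitem[AI]{AI} S.~Asai and O.~Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, arXiv:2112.14908.

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem[BPPW]{BPPW} N.~Broomhead, D.~Pauksztello, D.~Ploog and J.~Woolf, \emph{The heart fan of an abelian category}, arXiv:2310.02844.

\bibitem[Cao]{Cao} P.~Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[DF]{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015).

\bibitem[DWZ08]{DWZ08} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I}, Selecta Math. \textbf{14} (2008).

\bibitem[DWZ10]{DWZ10} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II}, J. Amer. Math. Soc. \textbf{23} (2010).

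\bibitem[Fei]{Fei} J.~Fei, \emph{Tropical $F$-polynomials and general presentations}, arXiv:1911.10513.

\bibitem[FG07]{FG07} V.~V.~Fock and A.~B.~Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory I, Eur. Math. Soc., 2007.

\bibitem[FG09]{FG09} V.~V.~Fock and A.~B.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[FG16]{FG16} V.~V.~Fock and A.~B.~Goncharov, \emph{Cluster Poisson varieties at infinity}, Selecta Math. \textbf{22} (2016).

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[GS]{GS} A.~B.~Goncharov and L.~Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. \textbf{327} (2018).

\bibitem[HRS]{HRS} D.~Happel, I.~Reiten and S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996).

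\bibitem[IK19]{IK19} T.~Ishibashi and S.~Kano, \emph{Algebraic entropy of sign-stable mutation loops}, arXiv:1911.07587.

\bibitem[IK20]{IK20} T.~Ishibashi and S.~Kano, \emph{A characterization of pseudo-Anosov mapping classes via tropical cluster transformations}, arXiv:2010.05214.

\bibitem[IK24]{IK24} T.~Ishibashi and S.~Kano, \emph{Entropy of cluster DT transformations and the finite-tame-wild trichotomy of acyclic quivers}, arXiv:2403.01396.

\bibitem[Ish19]{Ish19} T.~Ishibashi, \emph{On a Nielsen--Thurston classification theory for cluster modular groups}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem[Ish26]{Ish26} T.~Ishibashi, \emph{Fixed point theorem for cluster modular groups}, arXiv:2603.14338.

\bibitem[Iva]{Iva} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem[Kan]{Kan} S.~Kano, \emph{Categorical dynamical systems arising from sign-stable mutation loops}, arXiv:2105.08332.

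\bibitem[KD]{KD} B.~Keller and L.~Demonet, \emph{A survey on maximal green sequences}, arXiv:1904.09247.

\bibitem[Lad]{Lad} S.~Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

\bibitem[LF]{LF} D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, part IV: Removing boundary assumptions}, arXiv:1206.1798.

\bibitem[Nak]{Nak} T.~Nakanishi, \emph{Synchronicity phenomenon in cluster patterns}, J. London Math. Soc. \textbf{103} (2021).

\bibitem[TF]{TF} \emph{A decomposition theory for TF equivalence}, arXiv:2612.19547.

\bibitem[Th]{Th} W.~P.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988).

\end{thebibliography}

\end{document}
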